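\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Bco}{B_{\mathrm{co}}}
\newcommand{\Ball}{B_{\mathrm{all}}}

\begin{document}
\title{Optimal Bandwidth of MDS Code Conversion without a Coordinator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convertible codes allow a storage system to replace an $[n^I,k^I]$ erasure code by an $[n^F,k^F]$ code without re-encoding all of its data.
The known optimality results for conversion bandwidth assume that a central coordinator downloads from the old nodes and writes the new ones.
They therefore do not give the least network traffic that a conversion needs.

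We remove the coordinator, and allow nonlinear MDS codes and any number of rounds.
For stable conversions in the split regime with final rate at least $1/2$, we determine the minimum traffic for all parameters in the cooperative model, where the new nodes download from the old nodes and communicate with each other.
The saving over the best coordinator-based conversion can approach a factor of two.
In two ranges of parameters, we prove that no protocol does better, even if every node may communicate with every other.
For the merge regime, we prove a max-flow min-cut theorem for every network and every placement of the symbols.
It implies that, for wide codewords, the minimum total traffic equals the known read bandwidth, so that writing the new symbols costs nothing.
\end{abstract}

\section{Introduction}

A distributed storage system protects its data by spreading the $n$ symbols of an $[n,k]$ erasure code over $n$ nodes.
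The best choice of $n$ and $k$ changes as the disks age~\cite{heart}, so encoded data must be moved from one code to another.
Maturana and Rashmi~\cite{MR22} introduced \emph{convertible codes} to reduce the cost of this operation.
We consider the case in which the initial $[n^I,k^I]$ code and the final $[n^F,k^F]$ code are both MDS, and write $r^I=n^I-k^I$ and $r^F=n^F-k^F$.

The theory is organized around two regimes.
A \emph{merge} combines $\lambda$ initial codewords into one final codeword, and a \emph{split} divides one initial codeword into $\lambda$ final codewords.
There are also two measures of cost.
The \emph{access cost} counts the nodes that are read or written, and is known for linear MDS codes~\cite{MR22,MMR20}.
The \emph{bandwidth cost} counts the data that is transferred.

Maturana and Rashmi determined the bandwidth cost of merges~\cite{MR23}; see also~\cite{RKSVK}.
For splits, they gave constructions and partial lower bounds~\cite{MRsplit}.
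Wang and Hu~\cite{WH25} and Singhvi, Chopra and Rashmi~\cite{SCR25} proved these constructions optimal for $r^I\le k^F$.
Wang and Hu~\cite{WH26} then settled the last range, $r^F<k^F<r^I$, for stable linear conversions.
Bounds for general linear codes appear in~\cite{Ge26}.

In all these works the data passes through a \emph{coordinator}, and the cost is the amount it reads plus the amount it writes.
Storage nodes can compute, however, and nothing forces the data through one place.
Practical designs already choose the placement of symbols so as to reduce conversion traffic~\cite{Morph,Wu22}.
Direct communication between nodes has been studied for cooperative repair~\cite{SH13,YB19}, repair on graphs~\cite{PB22}, storage scaling~\cite{Zhang18} and decentralized encoding~\cite{WR24}.
The corresponding question for conversion is the following: \emph{how much data must cross the network?}

We study this question for arbitrary protocols, and for \emph{cooperative} protocols, in which the old nodes only transmit.
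The latter include both coordinator-based conversion and the protocols used in cooperative repair.
Our lower bounds hold for nonlinear codes and any number of rounds.
We prove three results, with all costs measured in code symbols.
\begin{itemize}
\item \textbf{The optimal cooperative split, for all parameters with $r^F\le k^F$.}
The minimum traffic is
\[
\lambda(n^F-1)-\lambda\,\frac{\max\{0,\ (k^F-1)r^I-(\lambda-1)r^F\}}{\max\{(\lambda-1)r^F+r^I,\ \lambda r^F\}},
\]
except in an explicit range with $\lambda\ge4$ and $r^I>k^F$.
In that range it is smaller, and equals the value of a linear program in three variables (Theorem~\ref{thm:split}).
The converse combines cut inequalities with an accounting that charges a message only for the information that is new to the final codeword receiving it.

\item \textbf{Optimality among all protocols.}
The same value is optimal among arbitrary protocols whenever $r^I\ge k^I$.
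In this range a coordinator needs $2\lambda r^F$ symbols, whereas the optimum tends to $\lambda r^F$ as $r^I$ grows.
For wide codewords with $r^I\ge r^F$, the value is optimal up to a factor $1-1/k^F$, and exactly optimal under a simple further condition (Theorem~\ref{thm:all}).
For example, splitting a $[28,24]$ codeword into two $[15,12]$ codewords takes exactly $114/7$ symbols, against $138/7$ with a coordinator.

\item \textbf{Merges on arbitrary networks.}
For all parameters, all directed networks and all placements of the symbols, a merge is possible exactly when the cut conditions hold (Theorem~\ref{thm:merge}).
If $1\le r^I<r^F$ and $k^I\ge(r^F)^2$, the minimum total traffic equals the \emph{read} bandwidth of~\cite{MR23}.
No cooperative protocol achieves this (Corollary~\ref{cor:merge}).
\end{itemize}

Section~\ref{sec:prelim} defines the model.
Section~\ref{sec:bounds} proves the lower bounds for splits, and Section~\ref{sec:constr} gives the matching constructions.
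Section~\ref{sec:merge} treats merges, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Write $[a]=\{0,\dots,a-1\}$ and $x^+=\max\{x,0\}$.
Throughout, $\lambda\ge2$ and
\[
\mu=\lambda-1,\qquad \rho=r^I\ge0,\qquad r=r^F\ge1,\qquad k=\min\{k^I,k^F\},\qquad K=\lambda k .
\]
Symbols belong to a finite alphabet $\mathcal A$, and all logarithms have base $|\mathcal A|$.
In the constructions $\mathcal A=\F_q^\ell$.
The $\ell$ coordinate positions are called \emph{layers}, and the entries are called \emph{subsymbols}.
A code of dimension $\kappa$ has $|\mathcal A|^\kappa$ codewords, and is MDS if any $\kappa$ symbols determine the codeword.
Any $\kappa$ symbols of a uniformly random codeword are then independent and uniform.

As in~\cite{MRsplit,WH26}, we consider stable conversions, in which $K$ symbols are unchanged.
We regard these as the data.

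\begin{definition}[Stable MDS conversion]
The data consists of independent uniform symbols $X_{t,i}$, where $t\in[\lambda]$ and $i\in[k]$.
Put $X_t=(X_{t,i})_{i\in[k]}$.
\begin{itemize}
\item In a \emph{split}, the data and $\rho$ old parities $P_a$ form a codeword of the initial MDS code. For each $t$, the symbols $X_t$ and $r$ new parities $Y_t=(Y_{t,j})_{j\in[r]}$ form a codeword of the final MDS code. These $k+r$ symbols are called \emph{group $t$}.
\item In a \emph{merge}, each $X_t$ and $\rho$ old parities form a codeword of the initial MDS code. The data and $r$ new parities form a codeword of the final MDS code.
\end{itemize}
\end{definition}

Unless stated otherwise, each symbol has its own node.
The nodes of the data and of the old parities are \emph{old}.
The nodes of the new parities are \emph{new}, and are initially empty.

\begin{definition}[Protocol]
A \emph{protocol} is a finite sequence of messages, each with a prescribed sender, receiver and finite range.
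A message is any function of the sender's stored symbols and of the messages it has received.
At the end, each new node must be able to compute its symbol.
The \emph{size} of a message is the logarithm of the cardinality of its range, and the \emph{traffic} $B$ is the sum of all sizes.
A protocol is \emph{cooperative} if no old node receives a message.
\end{definition}

Let $\Ball$ and $\Bco$ be the infima of $B$ over all alphabets and codes, taken over all protocols and over cooperative protocols, respectively.
Additional empty nodes, such as a coordinator, do not change these values, because a new node can simulate them at no extra cost.

For a set $T$ of nodes, let $Y_T$ denote the new symbols in $T$.
A message \emph{enters} $T$ if its receiver is in $T$ and its sender is not.
We use the standard cut-set bound in the following form.

\begin{lemma}[Cut-set bound]\label{lem:cut}
Let $W$ be a random variable that determines all old symbols in $T$, and let $M_1,M_2,\dots$ be the messages entering $T$, in order. Then
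\[
H(Y_T\mid W)\le\sum_i H(M_i\mid W,M_1,\dots,M_{i-1}).
\]
Moreover, $W,M_1,\dots,M_{i-1}$ determine every message received in $T$ before $M_i$.
\end{lemma}
\begin{proof}
The last statement follows by induction on time, since a message sent from $T$ is a function of old symbols in $T$ and of earlier messages received in $T$.
In the same way, $W$ and all the $M_i$ determine $Y_T$.
The inequality is now the chain rule.
\end{proof}

Two of our constructions use the generic method of network coding~\cite{ACLY,KM03}.
Consider $n$ nodes and directed links $e$ with rational capacities $c_e$.
Each node holds some \emph{input} subsymbols and must produce some \emph{output} subsymbols.
Fix an integer $m$, and take $\ell$ such that every $c_e\ell/m$ is an integer.
The \emph{generic protocol} has $m+n$ rounds, and link $e$ carries $c_e\ell/m$ subsymbols in each round.
Every transmitted subsymbol and every output is a linear combination of the subsymbols already available at its node, with distinct indeterminates as coefficients.
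The traffic on $e$ is $(1+n/m)c_e$.
The \emph{dependency graph} has a vertex for each subsymbol and an arc for each coefficient.

\begin{lemma}\label{lem:generic}
Give each input a supply and each output a demand.
Suppose that the supplies can be routed to the demands with at most $c_e\ell$ units on each link $e$.
Then they can be routed in the dependency graph with at most one unit through each transmitted subsymbol.
\end{lemma}
\begin{proof}
Decompose the flow into simple paths, and divide the flow on each path into $m$ equal parts.
Send the $a$-th part over the $b$-th link of its path in round $a+b-1$.
In each round, link $e$ then carries at most $c_e\ell/m$ units.
Spread these evenly over its subsymbols.
\end{proof}

We combine Lemma~\ref{lem:generic} with the integrality theorem for flows, which turns a flow with unit vertex capacities into vertex-disjoint paths.
If the indeterminates are set to $1$ on these paths and to $0$ elsewhere, each output on a path becomes a copy of the input on that path.
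We also use the fact that finitely many nonzero polynomials have a common nonzero point over every sufficiently large field.

\section{A Family of Cut Inequalities and Lower Bounds for Splits}\label{sec:bounds}

In this section and the next we consider splits with $r\le k$. Put
\[
L=\mu r+\rho,\qquad N=\mu k+L,\qquad \ell_0=\max\{L,\lambda r\},\qquad G=(k-1)\rho-\mu r .
\]

\subsection{A Family of Cut Inequalities}

Fix a cooperative protocol.
Since the old nodes receive nothing, we may order the messages as follows: from data nodes to their own groups, from data nodes to other groups, from old parities, and finally from new nodes.

For a data node $d$, let $Z_{d,t}$ be the collection of its messages to group $t$.
We define four averages.
\begin{itemize}
\item $\alpha$ is the average of $H(Z_{d,t})$ over all pairs with $d$ in group $t$.
\item $\beta$ is the average of $H(Z_{d,t})$ over all pairs with $d$ outside group $t$.
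\item $\sigma$ is the average total size of the messages from one old parity to one group, or $0$ if $\rho=0$.
\item $\delta$ is the average total size of the messages from the new nodes of one group to another group.
\end{itemize}

We also need a finer measure of the messages.
For each $t$, let $E_t$ be a uniformly random set of $r$ data nodes of group $t$.
For a message $M$ entering group $t$, define its \emph{innovation} as the conditional entropy of $M$ given the data of group $t$ outside $E_t$ and all earlier messages received in group $t$.
Define $\sigma'$ and $\delta'$ like $\sigma$ and $\delta$, with expected innovations in place of sizes.
Since the data symbols are independent, the innovations of the messages from a data node $d$ outside group $t$ sum to $H(Z_{d,t})$.

\begin{lemma}\label{lem:cost}
Every cooperative protocol satisfies
\begin{align}
B/\lambda&\ge k\alpha+\mu k\beta+\rho\sigma+\mu\delta,\label{eq:cost1}\\
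B/\lambda&\ge (k+r-1)\alpha+\mu k\beta+\rho\sigma'+\mu\delta'.\label{eq:cost2}
\end{align}
\end{lemma}
\begin{proof}
Inequality \eqref{eq:cost1} holds because the entropy of a message is at most its size.

For \eqref{eq:cost2}, fix $t$.
Let $V_j$ be the collection of messages received by the node of $Y_{t,j}$, and put $V=(V_j)_{j\in[r]}$.
Let $Z_{i,j}$ be the part of $V_j$ sent by the node of $X_{t,i}$, and put $z=\sum_{i}H(Z_{i,0},\dots,Z_{i,r-1})$.

The variable $V_j$ determines $Y_{t,j}$ and $(Z_{i,j})_{i\in[k]}$, which are functions of $X_t$.
Moreover, $Y_{t,j}$ and any $k-1$ symbols of $X_t$ are independent.
Averaging over the omitted symbol gives
\[
H(V_j)\ge 1+\frac{k-1}{k}\sum_iH(Z_{i,j})+H(V_j\mid X_t).
\]
Summing over $j$, we obtain
\begin{equation}\label{eq:views}
\sum_jH(V_j)\ge r+\frac{k-1}{k}z+H(V\mid X_t).
\end{equation}

Let $U$ consist of all the $Z_{i,j}$ and the data of group $t$ outside $E_t$.
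Messages between new nodes of group $t$ are determined by earlier messages received in the group.
Hence the innovations of the messages entering the group sum to $H(V\mid U)$.
By the MDS property of the final code, $V$ and $U$ determine $X_t$.
Also, $X_t$ determines $U$. Therefore
\[
\E\,H(V\mid U)=\E\,H(X_t\mid U)+H(V\mid X_t)=r-\frac rk z+H(V\mid X_t).
\]
Substitution in \eqref{eq:views} gives $\sum_jH(V_j)\ge\frac{k+r-1}{k}z+\E\,H(V\mid U)$.
The left side is at most the traffic received in group $t$.
Averaging over $t$ proves \eqref{eq:cost2}.
\end{proof}

We now describe the cuts.
Declare $a\ge1$ groups \emph{active} and the others \emph{passive}.
\emph{Hide} $r$ data nodes in each active group.
In each passive group hide a prescribed number of data nodes, and let $p_0$ be the sum of these numbers.
\emph{Reveal} all other data nodes and $p\le\rho$ old parities.
Finally, declare $n$ groups \emph{receiving}, including all the active ones.
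Let $I_1$ and $I_0$ be the numbers of hidden nodes inside and outside the receiving groups.

\begin{lemma}\label{lem:family}
For every such choice,
\begin{equation}\label{eq:family}
ar-(p-p_0)^+\le I_1\alpha+\bigl((n-1)I_1+nI_0\bigr)\beta+n(\rho-p)\sigma+n(\lambda-n)\delta .
\end{equation}
If $n=a$, the inequality also holds with $\sigma',\delta'$ in place of $\sigma,\delta$.
\end{lemma}
\begin{proof}
Assign the roles to the groups by a uniformly random permutation.
Choose the hidden nodes and the revealed parities uniformly and independently, using $E_t$ as the hidden set of an active group $t$.
Let $W$ consist of the revealed symbols.
Let $T$ consist of the revealed nodes and the new nodes of the receiving groups.

The revealed data, the $ar$ hidden symbols of the active groups, and $\min\{p,p_0\}$ revealed parities are at most $K$ symbols of the initial codeword.
They are therefore independent.
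Since $Y_T$ and $W$ determine the data of the active groups, we have $H(Y_T\mid W)\ge ar-(p-p_0)^+$.

Apply Lemma~\ref{lem:cut}.
A message entering $T$ comes from a hidden data node, an unrevealed parity, or a new node of a group that is not receiving.
The terms for the messages from a data node $d$ to group $t$ sum to at most $H(Z_{d,t})$.
Every other term is at most the size of its message.
Taking expectations gives \eqref{eq:family}.

Suppose that $n=a$.
For a message into a receiving group $t$, the conditioning in Lemma~\ref{lem:cut} determines the data of that group outside $E_t$ and all earlier messages received in the group.
Thus the term of a message from outside the group is at most its innovation.
Given that $t$ is active, the event that this message enters $T$ is independent of $E_t$.
Taking expectations proves the last statement.
\end{proof}

\subsection{Lower Bounds for Cooperative Protocols}

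Write $\rho=uk+v$ with $0\le v<k$, and put $A=\mu-u$.
We call the parameters \emph{exceptional} if
\begin{equation}\label{eq:exc}
\rho>k\qquad\text{and}\qquad \mu v(k-v-\mu r)>u(k-v)L .
\end{equation}
In that case $u\ge1$, and \eqref{eq:exc} implies
\begin{equation}\label{eq:facts}
k>v+\mu r,\qquad \mu v>uL,\qquad v>r,\qquad \mu>u(u+1).
\end{equation}
The last two inequalities follow from the second, using $L>\mu r$ and $L>(u+1)v$.
In particular, $\lambda\ge4$, $A\ge1$ and $G>0$.

For exceptional parameters, let $\Phi^*$ be the value of the following linear program in the real variables $\beta,\Delta,f$, where $\tau$ stands for $r-L\beta$:
\begin{equation}\label{eq:lp}
\begin{array}{rll}
\text{minimize}& N\beta+\rho\Delta+\mu f\\[1mm]
\text{subject to}
&\text{(a)}\ \ \rho\Delta\ge\tau, &\text{(d)}\ \ \lambda v\Delta+u(\rho-k)\beta\ge(A+1)\tau,\\
&\text{(b)}\ \ v\Delta+uf\ge\tau, &\text{(e)}\ \ \mu f+u(\rho-k+r)\beta\ge A\tau,\\
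&\text{(c)}\ \ (u+1)f\ge\tau, &\text{(f)}\ \ u\rho\beta\ge A\tau .
\end{array}
\end{equation}

\begin{thm}\label{thm:split}
For every split with $r\le k$,
\[
\Bco=\begin{cases}
\lambda(k+r-1),&\text{if $G\le0$ \textup{(Case I)}},\\[1mm]
\lambda(k+r-1)-\lambda G/\ell_0,&\text{if $G>0$ and \eqref{eq:exc} fails \textup{(Case II)}},\\[1mm]
\lambda\Phi^*,&\text{if \eqref{eq:exc} holds \textup{(Case III)}}.
\end{cases}
\]
\end{thm}

When $\rho\ge r$, the value in Case~II equals $\lambda rN/L$.
We prove the lower bounds here and the upper bounds in Section~\ref{sec:constr}.

\begin{proof}[Proof of the lower bounds]
We first treat Cases I and II.
Apply Lemma~\ref{lem:family} with $x\le\mu$ passive groups, none of them receiving, and with $p_0=p\le\min\{\rho,kx\}$.
After division by $\lambda-x$, we get
\begin{equation}\label{eq:xp}
r\le r\alpha+\bigl((\mu-x)r+p\bigr)\beta+(\rho-p)\sigma'+x\delta' .
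\end{equation}
This inequality is affine in $(x,p)$.
It therefore holds on the convex hull of the allowed integer pairs, which is the polygon
\[
0\le x\le\mu,\qquad 0\le p\le\min\{\rho,\ kx,\ u(k-v)+vx\}.
\]
For $w\ge0$, consider the point $(x,p)=\frac{\mu}{1+\mu w}(1,\rho w)$.
It lies in the polygon if and only if
\begin{equation}\label{eq:adm}
\rho w\le k\qquad\text{and}\qquad \mu(\rho w-v)\le u(k-v)(1+\mu w).
\end{equation}
These conditions hold whenever $\rho w\le1$: the second is clear if $v\ge1$, and if $v=0$ then $u(k-v)=\rho$.
At this point, \eqref{eq:xp} reads $(1+\mu w)r(1-\alpha)\le\mu wL\beta+\rho\sigma'+\mu\delta'$.
Together with \eqref{eq:cost2}, it gives
\begin{equation}\label{eq:master}
B/\lambda\ge r+\mu rw+(k-1-\mu rw)\alpha+\mu(k-Lw)\beta .
\end{equation}

If $G\le0$, take $w=(k-1)/(\mu r)$.
Then $\rho w\le1$ and $k-Lw=1-\rho w\ge0$.
Hence $B/\lambda\ge k+r-1$.

If $G>0$ and $\rho\le k$, take $w=1/\rho$.
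Then \eqref{eq:master} becomes
\[
B/\lambda\ge r+\frac{\mu r}{\rho}+\frac G\rho(\alpha+\mu\beta).
\]
Apply \eqref{eq:family} twice, with $n=\lambda$ and $p=\rho$.
One passive group with $\rho$ hidden nodes gives $\mu r\le L(\alpha+\mu\beta)$.
No passive group gives $\lambda r-\rho\le\lambda r(\alpha+\mu\beta)$.
Thus $\alpha+\mu\beta\ge1-\rho/\ell_0$, and so $B/\lambda\ge k+r-1-G/\ell_0$.

If $G>0$ and $\rho>k$, take $w=k/L$.
The first condition in \eqref{eq:adm} holds, and the second rearranges to the negation of the second condition in \eqref{eq:exc}.
The coefficients of $\alpha$ and $\mu\beta$ in \eqref{eq:master} are $G/L$ and $0$.
Hence $B/\lambda\ge rN/L=k+r-1-G/\ell_0$, which completes Case II.

We turn to Case III.
Call a passive group \emph{full} if $k$ of its nodes are hidden, and \emph{partial} if $v$ are hidden.
We use \eqref{eq:family} with $p=p_0$ for the following six cuts.
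The last column shows the resulting inequality when $\alpha=0$.
\begin{center}
\begin{tabular}{clll}
&passive groups&of these, receiving&inequality\\\hline
(a)&none&none&$r\le\mu r\beta+\rho\sigma$\\
(b)&$u$ full&none&$r\le(Ar+uk)\beta+v\sigma+u\delta$\\
(c)&$u$ full, one partial&none&$r\le((A-1)r+\rho)\beta+(u+1)\delta$\\
(d)&$u$ full&all&$(A+1)r\le\mu((A+1)r+uk)\beta+\lambda v\sigma$\\
(e)&$u$ full, one partial&the full ones&$Ar\le((\mu-1)(Ar+uk)+\mu v)\beta+\mu\delta$\\
(f)&$u$ full, one partial&all&$Ar\le\mu(Ar+\rho)\beta$
\end{tabular}
\end{center}

We may indeed assume $\alpha=0$.
Replacing $(\alpha,\beta)$ by $(0,\beta+\alpha/\mu)$ preserves the right side of \eqref{eq:cost1}.
It does not decrease the right side of \eqref{eq:family} provided that $nI_0\ge(\lambda-n)I_1$.
This holds in (a), (d) and (f) because $n=\lambda$.
It holds in (b) and (c) because $k,v\ge r$.
In (e) it reads $\mu v\ge Ar+uk$, which follows from $\mu v>L$.

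Now substitute $\sigma=\beta+\Delta$ and $\delta=r\beta+f$.
The six inequalities become the constraints of \eqref{eq:lp}, and the right side of \eqref{eq:cost1} becomes its objective.
Thus $B\ge\lambda\Phi^*$.
\end{proof}

\subsection{Lower Bounds for Arbitrary Protocols}

We now allow messages between any two nodes.

\begin{thm}\label{thm:all}
Consider a split with $r\le k$.
\begin{enumerate}
\item If $\rho\ge K$, then $\Ball=\Bco$.
\item If $r\le\rho$ and $L\le k$, then $\Ball\ge(1-1/k)\Bco$. If in addition $\rho(\rho-r)/L+r^2/k\ge1$, then $\Ball=\Bco$.
\end{enumerate}
\end{thm}
\begin{proof}
Assign nonnegative weights to sets $T$ of nodes.
The \emph{demand} of $T$ is the entropy of $Y_T$ given the old symbols in $T$.
The \emph{load} of an ordered pair of nodes is the total weight of the sets that contain the second node but not the first.
By Lemma~\ref{lem:cut},
\begin{equation}\label{eq:load}
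B\cdot(\text{maximum load})\ge\text{weighted sum of the demands}.
\end{equation}
To give a weight to a random set means to distribute that weight according to its law.

If $k=1$, only part 1 applies, and $\Bco=\lambda$ is optimal because every new node must receive a symbol.
Assume $k\ge2$.
In both parts $G\ge0$, $\rho\ge r$, and the parameters are not exceptional.
Hence $\Bco=\lambda rN/L$.

\emph{Part 1.}
Put $g=k+r$ and $y=\mu k/N$, so that $N=\mu g+\rho$ and $1-y=L/N$.
For $0\le x\le\mu$, form a random set $T_x$ by choosing $\lambda-x$ groups, $k$ of the $g$ nodes of each chosen group, and $xk$ old parities, all uniformly.
These $K$ symbols determine the data, so they are independent.
The demand of $T_x$ is therefore its number of new nodes.

Put $\bar x=\mu\rho/N$ and $b=\lfloor\bar x\rfloor\le\mu-1$.
Let $\xi$ be the random variable with values in $\{b,b+1\}$ and mean $\bar x$.
Give $T_x$ the weight $\Pr(\xi=x)\,\lambda g/((\lambda-x)k)$.
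Then each group node is contained in sets of total weight $1$, and the demands sum to $\lambda r$.
The total weight of the sets containing two given nodes is
\begin{itemize}
\item $(k-1)/(g-1)$ for two nodes of one group, which is at least $y$ because $G\ge0$;
\item $(1-\bar x/\mu)k/g=y$ for nodes of different groups;
\item $\bar xk/\rho=y$ for a group node and an old parity.
\end{itemize}
Each old parity is contained in sets of total weight $\nu=\frac{\lambda g}{\rho}\E\frac{\xi}{\lambda-\xi}$.

We claim that $\nu\le1$.
Put $s=\rho/g\ge\lambda/2$ and $a=\mu-b\ge1$.
Then $\bar x=\mu s/(\mu+s)$ and
\[
\E\frac{\xi}{\lambda-\xi}=\frac{\lambda\bar x-b(b+1)}{a(a+1)} .
\]
Using $\lambda\mu=a(a+1)+b(b+1)+2ab$, we find that the claim is equivalent to
\[
a(a+1)s(s-1)+\lambda\mu b(b+1)\ge2\lambda abs .
\]
This holds if $b=0$, since $s\ge1$.
If $b\ge1$, then by the AM--GM inequality it suffices that $(a+1)(b+1)(s-1)\mu\ge\lambda abs$.
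We have $(a+1)(b+1)/(ab)=1+\lambda/(ab)\ge(\lambda+1)^2/\mu^2$.
So it suffices that $(\lambda+1)^2(1-1/s)\ge\lambda\mu$.
For $\lambda\ge4$ this follows from $s\ge\lambda/2$.
Otherwise $\lambda=3$, and $b\ge1$ forces $s\ge2$, which again suffices.

It follows that every pair involving a group node has load at most $1-y$.
Let $\pi$ be the load of a pair of old parities.
Each set $T_x$ omits exactly $\lambda r+\rho$ nodes.
Summing the loads of all pairs that end at a fixed old parity gives $(\rho-1)\pi+\lambda g(\nu-y)=\nu(\lambda r+\rho)$.
Hence
\[
(\rho-1)\pi=\nu(\rho-K)+\lambda gy\le\rho-K+\lambda gy\le(\rho-1)(1-y).
\]
The last step follows from $Ny=\mu k$ and $(g-1)y\le k-1$.
By \eqref{eq:load}, $B\ge\lambda r/(1-y)=\lambda rN/L$.

\emph{Part 2.}
We use three random sets, each described by the nodes it omits.
All choices are uniform.
\begin{itemize}
\item $T_0$ omits $r$ data nodes of each group and all old parities. Its weight is $1$.
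\item $T_1$ omits $\rho$ data nodes and all new nodes of one group, and $r$ data nodes of each other group. Its weight is $\lambda$.
\item $T_2$ omits $\rho$ data nodes of one group and $r$ data nodes of each other group. Its weight is $\lambda(k/L-1)$.
\end{itemize}
As in the proof of Lemma~\ref{lem:family}, their demands are at least $\lambda r$, $\mu r$ and $\mu r$.
The weighted sum is at least $\lambda r+\mu rK/L=\lambda rN/L$.

Each old parity and each new node is omitted with total weight $1$, so pairs starting at these nodes have load at most $1$.
For a pair starting at a data node, the load depends on the second node as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
second node&load\\\hline
old parity&$(K/L)(L/K)=1$\\
new node of another group&$\bigl(r+(L-r)+(k-L)\bigr)/k=1$\\
new node of the same group&$\bigl(r+\mu r+(k-L)\bigr)/k\le1$\\
data node of another group&at most $(1+r/k)(1-r/k)\le1$
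\end{tabular}
\end{center}
In the last row we used that a data node is omitted with total weight $1+r/k$, and that every group has at least $r$ omitted data nodes.
Finally, two data nodes of the same group have load
\[
\frac{r(k-r)}{k(k-1)}+\frac KL\cdot\frac{\rho(k-\rho)+\mu r(k-r)}{\lambda k(k-1)}
=\frac{k-\rho(\rho-r)/L-r^2/k}{k-1}.
\]
This is at most $k/(k-1)$, and it is at most $1$ under the additional hypothesis.
Both statements follow from \eqref{eq:load}.
\end{proof}

\section{Constructions Attaining the Lower Bounds}\label{sec:constr}

In this section we complete the proof of Theorem~\ref{thm:split}.
All codes and protocols are linear, and all groups use the same final code.

\subsection{Case I: $G\le0$}

Take any systematic MDS codes, with $\ell=1$.
In each group, one new node downloads the $k$ data symbols, computes the $r$ new parities, and distributes $r-1$ of them.
The traffic is $\lambda(k+r-1)$.

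\subsection{Case II: $G>0$}

We use the layer structure of the piggybacking construction of Maturana and Rashmi~\cite{MRsplit}.
We modify the parities so that what a new node decodes from the old parities is already part of its own symbol.
The modification is a pairwise coupling in the spirit of~\cite{LTT18}.

Take $\ell=\ell_0$.
Label the layers by the pairs $(t,j)\in[\lambda]\times[r]$ and by the integers $a$ with $r\le a<\rho$.
For $a\in[\max\{r,\rho\}]$, put $s(t,a)=(t,a)$ if $a<r$, and $s(t,a)=a$ otherwise.
Let $\varepsilon$ and $\xi_a$, for $a\in[\max\{r,\rho\}]$, be indeterminates.
Writing $X[s]$ for the subsymbol of $X$ in layer $s$, define
\[
h_a(t;s)=\sum_{i\in[k]}\xi_a^{\,i}X_{t,i}[s].
\]
Every square submatrix of $(\xi_a^{\,i})_{i\in[K],a}$ has nonzero determinant, since the terms of the determinant are distinct monomials.

\subsubsection{Construction of the final code}
For $j\in[r]$, define
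\[
Y_{t,j}[s]=\begin{cases}
h_j(t;s)+\varepsilon^{-1}h_a\bigl(t;(t,j)\bigr),&\text{if $s=s(t,a)$ with $a\in[\rho]$},\\
h_j(t;s),&\text{otherwise}.
\end{cases}
\]
Group $t$ stores its layers in the order obtained by exchanging $(t,j)$ with $(0,j)$ for every $j$.
With this convention all groups use the same code.
At $\varepsilon^{-1}=0$, the code consists of $\ell$ copies of a scalar MDS code.
Hence each determinant in the MDS condition is a nonzero polynomial in $\varepsilon^{-1}$ and the $\xi_a$.

\subsubsection{Construction of the initial code}
For $a\in[\rho]$, define
\[
P_a[s]=\sum_{t'\in[\lambda]}\xi_a^{\,t'k}h_a(t';s)+\begin{cases}
\varepsilon\,\xi_a^{\,tk}h_j\bigl(t;s(t,a)\bigr),&\text{if $s=(t,j)$},\\
0,&\text{otherwise}.
\end{cases}
\]
At $\varepsilon=0$, this code also consists of $\ell$ copies of a scalar MDS code.
Thus, over every sufficiently large field, some nonzero values of $\varepsilon$ and the $\xi_a$ make both codes MDS.

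\subsubsection{Conversion}
The node of $Y_{t,j}$ proceeds as follows.
\begin{enumerate}
\item It downloads layer $(t,j)$ from every old parity and from every data node outside group $t$.
Subtracting the terms with $t'\ne t$ from $P_a[(t,j)]$ leaves $\varepsilon\xi_a^{\,tk}Y_{t,j}[s(t,a)]$.
The node thus obtains $\rho$ of its own subsymbols.
\item For all $t'\ne t$ and $j'\in[r]$, it computes $Y_{t',j'}[(t,j)]=h_{j'}(t';(t,j))$ and sends it to its owner.
\item If $j\ge\rho$, it also downloads layer $(t,j)$ from the data nodes of group $t$.
It computes $Y_{t,j'}[(t,j)]=h_{j'}(t;(t,j))$ for all $j'\in[r]$, and sends the $r-1$ values with $j'\ne j$ to their owners.
\end{enumerate}
Every new node obtains all of its $\ell_0=L+(r-\rho)^+$ subsymbols.
The traffic is
\[
\frac{\lambda rN+\lambda(r-\rho)^+(k+r-1)}{\ell_0}=\lambda(k+r-1)-\frac{\lambda G}{\ell_0},
\]
because $L(k+r-1)-rN=G$.
This matches the bound in Case~II.

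\subsection{Case III: Exceptional Parameters}

Here we first fix the final code and the protocol.
We then define the initial code by the requirement that the protocol be correct.

\begin{lemma}\label{lem:opt}
The program \eqref{eq:lp} has a rational optimal solution.
It satisfies $\beta>0$, $\tau,\Delta,f\ge0$ and $\lambda(\beta+\Delta)\le1$.
\end{lemma}
\begin{proof}
The point $(r/L,0,0)$ is feasible and has value $rN/L$.
By (b), (c) and $\mu v>u\rho$, every feasible point satisfies
\begin{equation}\label{eq:slope}
N\beta+\rho\Delta+\mu f-\frac{rN}{L}
=\frac\rho v(v\Delta+uf)+\Bigl(\mu-\frac{u\rho}{v}\Bigr)f-\frac NL\tau
\ge\Bigl(\frac{\mu v+\rho}{(u+1)v}-\frac NL\Bigr)\tau .
\end{equation}
The last bracket is negative; this is a rearrangement of \eqref{eq:exc}.
Constraint (f) forces $\beta>0$.
It also gives $A\tau\le uL\beta=u(r-\tau)$, that is, $\tau\le ur/\mu$.
Hence the objective is bounded below, a rational optimum exists, and it has $\tau\ge0$.
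Then $\Delta,f\ge0$ by (a) and (c).

If $v\Delta>\tau$, then (a), (b) and (d) are strict and $\Delta$ can be decreased.
So $\Delta\le ur/(\mu v)<r/L$ at the optimum, and $\beta+\Delta<2r/L$.
Finally, \eqref{eq:facts} gives $L\ge\mu r+k+v>2\mu r+2v>2\lambda r$.
\end{proof}

\begin{remark}
For small $\tau>0$, the point with $f=v\Delta=\tau/(u+1)$ is feasible and gives equality in \eqref{eq:slope}.
Thus the value in Case~III is strictly smaller than the expression in Case~II.
\end{remark}

Fix a solution as in Lemma~\ref{lem:opt}, and put
\[
\sigma=\beta+\Delta,\qquad \omega=r-\mu r\beta=\tau+\rho\beta,\qquad \zeta=\rho\sigma-\omega=\rho\Delta-\tau\ge0 .
\]
Choose a large $m$, and then $\ell$ such that all the counts below are integers.

\subsubsection{Construction of the final code and the protocol}
In each layer, compute the new parities with a fixed $k\times r$ Cauchy matrix $C$.
In each group, reserve $\beta\ell/r$ layers for each new node outside the group, with no layer reserved twice.
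The remaining $\omega\ell/r$ layers of the group are \emph{private}.
The protocol has two steps.
\begin{enumerate}
\item Each new node downloads the data in the layers reserved for it.
It computes the new parities in these layers and returns them to their owners.
It also downloads $\sigma\ell/r$ subsymbols from each old parity.
Since $\lambda\sigma\le1$, no subsymbol of an old parity need be sent twice.
\item The new nodes run the generic protocol, with a link of capacity $f/r$ from the node of $Y_{t,j}$ to the node of $Y_{t',j}$ whenever $t\ne t'$.
The inputs are the subsymbols received in Step 1.
For each of its private subsymbols $y$, a new node produces an output $\widehat y$.
\end{enumerate}
As $m\to\infty$, the traffic tends to $\lambda(\mu k\beta+\mu r\beta+\rho\sigma+\mu f)=\lambda\Phi^*$.

\subsubsection{Construction of the initial code}
Regard the data and the old parities as free variables.
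Each difference $y-\widehat y$ is a linear form in them, which we call a \emph{check}.
Let $\mathbf H$ be the matrix whose rows are the $\lambda\omega\ell$ checks.

\begin{lemma}\label{lem:rank}
For every set $F$ of $\rho$ old nodes, the columns of $\mathbf H$ that belong to $F$ form a matrix of full row rank over the field of rational functions in the indeterminates.
\end{lemma}

Granting the lemma, we have $\lambda\omega\le\rho$.
Complete $\mathbf H$ to $\rho\ell$ rows by appending rows of new indeterminates.
Every square submatrix formed by $\rho$ block columns then has nonzero determinant.
Over a sufficiently large field, choose values that keep all these determinants nonzero.
The kernel of the resulting matrix is a $[K+\rho,K]$ MDS code, which we take as the initial code.
On its codewords $\widehat y=y$, so the protocol is correct.
It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
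Let $F$ contain $i_t$ data nodes of group $t$ and $\rho-p$ old parities, where $p=\sum_ti_t$.
Extend the dependency graph of Step 2 by arcs from each data subsymbol to the returned parities, or to the checks, of its own group and layer.
Here we identify the output $\widehat y$ with its check, and a downloaded subsymbol with the stored one.
The new arcs carry entries of $C$.

\emph{Reduction to a flow.}
Suppose that there are vertex-disjoint paths from subsymbols of $F$ to all the checks.
Set the indeterminates to $1$ on these paths and to $0$ elsewhere, and keep only the columns at which the paths start.
A check whose path starts in a private layer then involves only private data of that layer.
Every other check is the sum of a form in private data and the negative of the Step 2 input on its path.
The matrix is therefore block triangular after permutations.
Up to sign, its diagonal blocks are identity matrices and square submatrices of $C$, so it is nonsingular.

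By integrality, it suffices to find a fractional flow from $F$ that saturates all checks and has at most one unit through each vertex.
We measure flows in units of $\ell$.
The private data of $F$ supplies $\omega\min\{i_t,r\}/r$ to the checks of group $t$.
To supply the rest, consider the following network, in which the new nodes of each group are merged into one vertex.
\begin{itemize}
\item Group $t$ has demand $\omega(1-\min\{i_t,r\}/r)$, and has supply $(\rho-p)\sigma$ from the old parities.
\item Between any two groups there is an arc of capacity $f$ in each direction.
\item For $t\ne t'$, the layers of group $t$ reserved for nodes of group $t'$ form a source with supply $i_t\beta$.
It has an arc of unlimited capacity to $t'$, and an arc of capacity $r\beta$ to $t$, representing the returned parities.
\end{itemize}
A feasible flow in this network can be spread evenly over the layers, the subsymbols and the $r$ new nodes of each group.
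Lemma~\ref{lem:generic} then gives the required flow.

By the max-flow min-cut theorem, a feasible flow exists if every set $T$ of groups has nonnegative surplus.
With $s=\lambda-|T|$, this surplus is
\begin{align*}
\Sigma&=|T|\bigl((\rho-p)\sigma+sf\bigr)+\sum_{t\in T}\Bigl((p-i_t)\beta+s\beta\min\{i_t,r\}-\omega+\frac\omega r\min\{i_t,r\}\Bigr)\\
&=(\lambda-s)(\zeta-p\Delta+sf)+\sum_{t\in T}\psi(i_t),
\qquad\text{where }\psi(i)=\Bigl(\frac\omega r+s\beta\Bigr)\min\{i,r\}-i\beta .
\end{align*}

\emph{Verification of the cuts.}
The function $\Sigma$ is concave in $(i_t)$ on the polytope $0\le i_t\le k$, $\sum_ti_t\le\rho$.
It therefore suffices to consider its vertices.
At a vertex, either the nonzero entries are at most $u$ copies of $k$, or they are $u$ copies of $k$ and one copy of $v$.
Since $v>r$ and $\omega\ge k\beta$, we have
\[
\psi(v)\ge\psi(k)=\omega-k\beta+sr\beta\ge0 .
\]
Let $x$ be the sum of $s$ and the number of $t\in T$ with $i_t>0$.

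Suppose first that $x\le u$. Then $p\le xk$, and
\[
\Sigma\ge(\lambda-s)(\zeta-xk\Delta+sf)+(x-s)(\omega-k\beta+sr\beta).
\]
For fixed $x$, the right side is concave in $s$ on $[0,x]$.
At $s=x$ it has the sign of $\zeta-xk\Delta+xf$, and at $s=0$ it equals $\lambda(\zeta-xk\Delta)+x(\omega-k\beta)$.
Both expressions are affine in $x$ and are nonnegative at $x=0$ by (a).
At $x=u$ they are nonnegative by (b) and (d), respectively.
Hence $\Sigma\ge0$.

Now suppose that $x\ge u+1$.
Since $p\le\rho$, we have $\zeta-p\Delta\ge-\tau$.
If $s\ge u+1$, then $\Sigma\ge0$ by (c).
If $s=0$, then $T$ contains $u$ entries $k$ and one entry $v$, so $\Sigma=u\rho\beta-A\tau\ge0$ by (f).
If $1\le s\le u$, then
\[
\Sigma\ge(\lambda-s)(sf-\tau)+(u+1-s)(\omega-k\beta+sr\beta).
\]
The right side is concave in $s$.
It is nonnegative at $s=1$ by (e), and at $s=u+1$ by (c).
Hence $\Sigma\ge0$ in every case.
\end{proof}

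Letting $m\to\infty$ gives $\Bco\le\lambda\Phi^*$, which completes the proof of Theorem~\ref{thm:split}.

\section{Merges on Arbitrary Networks}\label{sec:merge}

A merge has only one final codeword, and this permits a complete answer on every network.
Consider a directed network with link capacities $c_e\ge0$.
Place the old and new symbols on its nodes in any way.
A node may hold several symbols, so this covers co-located parities and parities that are overwritten in place.

For a set $T$ of nodes, let $c(T)$ be the total capacity of the links entering $T$, and let $j$ be the number of new symbols in $T$.
For the $t$-th initial codeword, let $i_t$ be the number of its data symbols outside $T$, and let $p_t$ be the number of its parities in $T$.

\begin{thm}\label{thm:merge}
For all merge parameters, the following are equivalent.
\begin{enumerate}
\item For every $\eta>0$, there are MDS codes and a conversion protocol with traffic at most $(1+\eta)c_e$ on each link $e$.
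\item For every $T$ and all integers $0\le e_t\le i_t$,
\begin{equation}\label{eq:mergecut}
c(T)\ge\min\Bigl\{j,\sum_te_t\Bigr\}-\sum_t\min\{e_t,p_t\}.
\end{equation}
\end{enumerate}
In that case the initial code may consist of $\ell$ copies of any linear scalar MDS code, taken over a sufficiently large extension field.
\end{thm}
\begin{proof}
Assume the first statement.
For each $t$, hide $e_t$ data symbols of codeword $t$ outside $T$, and reveal all other data.
Given the revealed data, $Y_T$ has entropy $\min\{j,\sum_te_t\}$, and the old parities in $T$ have entropy $\sum_t\min\{e_t,p_t\}$.
Apply Lemma~\ref{lem:cut}, with $W$ consisting of the revealed data and these parities, and let $\eta\to0$.
This gives \eqref{eq:mergecut}.

Conversely, assume \eqref{eq:mergecut}.
Increase the positive capacities slightly to make them rational.
Run the generic protocol with large $m$, taking the old subsymbols as inputs and \emph{defining} the new symbols as its outputs.
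We must show that the resulting final code is MDS.

Let $E$ be a set of data symbols, let $E_t$ be its part in codeword $t$, and let $J$ be a set of $|E|$ new symbols.
For each $t$, add a source with supply $|E_t|$.
Join it by a unit arc to the node of each symbol in $E_t$, and of each parity of codeword $t$.
Each symbol of $J$ has demand $1$.

Consider a cut whose sink side meets the network in $T$.
Let $e_t$ be the number of symbols of $E_t$ outside $T$, let $e=\sum_te_t$, and let $j'\le j$ be the number of symbols of $J$ in $T$.
With the sources placed optimally, the capacity of the cut is
\[
|E|-e+\sum_t\min\{e_t,p_t\}+c(T)+|J|-j' .
\]
Since $e-(|J|-j')\le\min\{e,j\}$, inequality \eqref{eq:mergecut} shows that this is at least $|E|$.
So all supplies can be routed to $J$.

Use one copy of this flow for each layer, with a separate source for each codeword and layer.
Lemma~\ref{lem:generic} and integrality give vertex-disjoint paths to all subsymbols of $J$.
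In each layer of codeword $t$, exactly $|E_t|$ paths start at subsymbols of $E_t$ or of the parities.
By the MDS property of the initial code, these subsymbols and the data outside $E$ determine all the data.
Hence the determinant of the map from $E$ to $J$ is a nonzero polynomial.
Over a sufficiently large field, all these determinants can be made nonzero at once.
\end{proof}

We return to the complete network with one symbol on each node.
For $\rho<r\le k$, the optimal read bandwidth with a coordinator is
\[
R=\lambda\rho+K(1-\rho/r),
\]
and the total cost is $R+r$~\cite{MR23}.
The next result shows that the term $r$ can be removed entirely.
The cooperative value is given for comparison only, and we claim no priority for it.

\begin{corollary}\label{cor:merge}
For a merge with $\rho<r\le k$, we have $\Bco=R+(r-1)(1-\rho/r)$.
If $\rho\ge1$ and $k\ge r^2$, then $\Ball=R$.
\end{corollary}
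\begin{proof}
\emph{Lower bounds.}
Let $T$ omit $r$ data nodes of one codeword, either with or without its parities, and apply \eqref{eq:mergecut}.
Let $D$ be the total traffic sent by the data nodes of this codeword, and $Q$ that sent by its parities.
Averaging over the omitted nodes gives $rD/k\ge r-\rho$ and $rD/k+Q\ge r$.
Thus $D+Q\ge r+(1-r/k)D\ge R/\lambda$, and so $\Ball\ge R$.

In a cooperative protocol, let $\beta$, $\sigma$ and $\delta$ be the average traffic to one new node from one data node, one old parity and one other new node, respectively.
The same cuts give $r^2\beta\ge r-\rho$ and $r\beta+\rho\sigma\ge1$.
Next, let $T$ omit one data node, the parities of its codeword and $r-1$ new nodes.
This gives $\beta+\rho\sigma+(r-1)\delta\ge1$.
Adding the three inequalities with multipliers $(K-\mu r-1)/r$, $\mu r$ and $r$ yields $B\ge R+(r-1)(1-\rho/r)$.

\emph{Upper bounds.}
We exhibit capacities that satisfy \eqref{eq:mergecut}.
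Put $e=\sum_te_t$ and $U=\{t:e_t>0\}$.
The right side of \eqref{eq:mergecut} does not decrease if we lower some $e_t$ while $e>j$, or if we then replace some $e_t\le p_t$ by $0$.
It therefore suffices to prove
\[
c(T)\ge e-\sum_{t\in U}p_t\qquad\text{whenever }1\le e\le j .
\]

For $\Bco$, take $\beta=\delta=(r-\rho)/r^2$ and $\sigma=1/r$ as capacities.
Their total is $R+(r-1)(1-\rho/r)$.
Since $j(e+r-j)\ge er$, for any $t\in U$ we have
\[
c(T)\ge j(e+r-j)\beta+\frac jr(\rho-p_t)\ge e\Bigl(1-\frac\rho r\Bigr)+\frac er(\rho-p_t)\ge e-p_t .
\]

For $\Ball$, put $\theta=1-\rho/r-r/K$.
The hypothesis $k\ge r^2$ gives $\theta k\ge\mu r/\lambda$.
Give capacity $1/K$ to each link from a data node to a new node.
Give capacity $\theta/(\mu k)$ to each link from a data node, and $1/(\mu k)$ to each link from an old parity, to a data node of another codeword.
The total capacity is $R$.

Put $I=\sum_ti_t$, $\bar i_t=k-i_t$ and $\bar I=K-I$. Then
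\[
c(T)=\frac{jI}{K}+\sum_t(\theta i_t+\rho-p_t)\frac{\bar I-\bar i_t}{\mu k}.
\]
The fractions in the sum are at most $1$, and $j\ge e$.
It is therefore enough to prove
\begin{equation}\label{eq:M}
\theta\sum_ti_t(\bar I-\bar i_t)+\rho\sum_{t\in U}(\bar I-\bar i_t)\ge\frac\mu\lambda\,e\bar I .
\end{equation}

Suppose that $|U|\ge2$.
Then the second sum is at least $\bar I$.
By Chebyshev's sum inequality, the first is at least $\frac\mu\lambda I\bar I\ge\frac\mu\lambda e\bar I$.
Since $\frac\mu\lambda(1-\theta)e\le\frac\mu\lambda(\rho+r^2/K)\le\rho$, inequality \eqref{eq:M} follows.

Suppose that $|U|=1$, say $U=\{0\}$.
Both sides of \eqref{eq:M} are affine in each $i_t$ separately.
We may thus assume that $i_0\in\{e,k\}$ and that $i_t\in\{0,k\}$ for $t\ne0$.
If some $i_t$ equals $k$, the left side is at least $\theta k\bar I\ge\frac\mu\lambda e\bar I$.
Otherwise $i_0=e$ and all other $i_t$ vanish.
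The two sides then differ by $\mu k(r-e)(\rho/r-e/K)\ge0$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We studied the network traffic of stable MDS code conversion when no coordinator is imposed.
For splits with $r^F\le k^F$, we determined the cooperative optimum for all parameters, and proved it optimal among all protocols in two ranges.
For merges, we showed that the cut conditions characterize feasibility on every network.

Three questions remain open.
First, we have not determined $\Ball$ for splits outside the ranges of Theorem~\ref{thm:all}.
Corollary~\ref{cor:merge} shows that messages between old nodes can help in a merge, so equality with $\Bco$ should not be assumed.
Second, our constructions in Cases~II and~III and for merges use large fields, and the last two are only shown to approach the optimum as the subpacketization grows.
Third, we have not treated splits with $r^F>k^F$, or conversions in which neither dimension divides the other.

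\end{document}
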